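\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bd}{{\bm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\textsc{FO}}
\newcommand{\arc}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\tr}{tr}

\title{First Order Logic of Sparse Graphs with\\ Arbitrary Degree Distributions}
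\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all distributions $D$ of finite mean for which the uniform random graph with degrees sampled from $D$ obeys the first order convergence law. The law holds if and only if $x^2\,\Pr(D\ge x)\,\EE[\min(D,x)^2]^k\to0$ for every $k$, and this happens exactly when no ball of bounded radius is likely to contain two cycles. In all other cases the probability of some sentence oscillates between $0$ and $1$. No regularity of the tail is assumed. This answers a question of Larrauri and Perarnau on degrees of infinite variance, where both behaviours turn out to occur. As a side result, we decide which of the smooth degree sequences of subpolynomial maximum degree studied by Lynch obey the convergence law.
\end{abstract}

\section{Introduction}

The logical study of random graphs began with the theorem of Glebskii et al.~\cite{GKLT} and Fagin~\cite{Fagin} that every first order (\fo) property holds either for almost all graphs or for almost none. Here \fo{} sentences are built from adjacency and equality, using Boolean connectives and quantifiers over vertices. In sparse random graphs a short cycle may appear with probability bounded away from $0$ and $1$, so the natural question is whether a \emph{convergence law} holds, meaning that the probability of each sentence has a limit. For the binomial random graph, Lynch~\cite{Lynch92} proved such a law at edge probability $c/n$, whereas Shelah and Spencer~\cite{SS} showed that it can fail at $n^{-\alpha}$ with $\alpha$ rational. Limit laws have also been studied for random regular graphs~\cite{HK} and for preferential attachment~\cite{Ozd}.

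This paper concerns the uniform simple graph $\GG_n(\bd_n)$ on $[n]$ with degree sequence $\bd_n=(d_v)_{v\in[n]}$. We call $\bd_n$ \emph{feasible} if such a graph exists, and write $\GG(\bd)$ for the sequence of random graphs given by $\bd=(\bd_n)_n$. Let $D_n$ be the degree of a uniformly chosen vertex, let $\Delta_n$ be the maximum degree, and put $\nu_n=\EE[D_n(D_n-1)]/\EE[D_n]$. Following Lynch, we call $\bd$ \emph{smooth} if it satisfies the next assumption.

\begin{assumption}\label{ass}
There is a distribution $D$ on $\NN_0$ with $0<\EE[D]<\infty$ such that
\begin{itemize}
\item[(i)] every $\bd_n$ is feasible;
\item[(ii)] $D_n\to D$ in distribution, and $\EE[D_n]\to\EE[D]$;
\item[(iii)] all entries of all the $\bd_n$ lie in the support of $D$.
\end{itemize}
\end{assumption}

Lynch~\cite{Lynch03,Lynch05} stated a convergence law for smooth sequences under a bound on $\Delta_n$. Larrauri and Perarnau~\cite{LP} found a gap in his proofs and repaired the argument when $\EE[D_n^2]\to\EE[D^2]<\infty$. They left open whether there is a convergence law when the variance is infinite.

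An arbitrary $\bd$ can oscillate for trivial reasons, because $\bd_n$ and $\bd_{n+1}$ need not be related. To make the question one about the distribution $D$, we use the standard model $\GG_n(D)$. Sample $d_1,\dots,d_n$ independently from $D$, condition on feasibility, and take a uniform simple graph with these degrees. If $D$ takes only odd values, $n$ is restricted to be even. Our main result settles the question for every $D$ of finite mean.

\begin{theorem}\label{thm:main}
Let $D$ be a distribution on $\NN_0$ with $0<\EE[D]<\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] $\GG_n(D)$ obeys the \fo{} convergence law.
\item[(2)] For every integer $k\ge0$,
\begin{equation}\label{eq:crit}
\lim_{x\to\infty}x^2\,\Pr(D\ge x)\,\bigl(\EE[\min(D,x)^2]\bigr)^k=0 .
\end{equation}
\item[(3)] For every $r$, with probability tending to one, each ball of radius $r$ in $\GG_n(D)$ contains at most one cycle.
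\end{itemize}
If these conditions fail, the probability of some \fo{} sentence has lower limit $0$ and upper limit $1$. If they hold and $\EE[D^2]=\infty$, the limit probabilities are dense in $[0,1]$.
\end{theorem}

The convergence part comes from a result on deterministic degree sequences.

\begin{theorem}\label{thm:det}
Suppose that $\bd$ is smooth and that
\begin{equation}\label{eq:tame}
\Delta_n^2(1+\nu_n)^k=o(n)\qquad\text{for every }k\ge 0.
\end{equation}
Then $\GG(\bd)$ obeys the \fo{} convergence law if and only if $\nu_n$ has a limit $\nu\in[0,\infty]$. In that case the limit probabilities depend only on $D$ and $\nu$.
\end{theorem}

We close the introduction with some comments on these statements.

\begin{remark}[Location of the threshold]
For a power law $\Pr(D\ge x)\asymp x^{1-\tau}$ with $\tau>2$, the convergence law holds exactly when $\tau>3$. The transition takes place inside the boundary case $\tau=3$. If
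\[
\Pr(D\ge x)\asymp x^{-2}(\log x)^{-\alpha},
\]
the law holds for $\alpha\ge1$ and fails for $\alpha<1$. At $\alpha=1$ the variance is infinite, so finite variance is not necessary. On the other hand, no weaker moment condition is sufficient: a distribution with atoms of mass $x_j^{-2}$ at points $x_j\to\infty$ violates~\eqref{eq:crit}, however sparse the points are.
\end{remark}

\begin{remark}[Lynch's convergence law]
The setting of~\cite{Lynch05} is that of smooth sequences with $\Delta_n=n^{o(1)}$; see the last section of~\cite{LP}. These sequences satisfy~\eqref{eq:tame}, since $1+\nu_n\le\Delta_n$. Thus Lynch's conclusion is true exactly when $\nu_n$ converges in $[0,\infty]$. By Fatou's lemma it is always true when $\EE[D^2]=\infty$. Theorem~\ref{thm:det} also contains the convergence law of~\cite{LP}.
\end{remark}

\begin{remark}[Fixing the degrees]
The divergence in Theorem~\ref{thm:main} is not caused by averaging over the degrees. The probability oscillates between $0$ and $1$, so we may apply the Borel--Cantelli lemma along two sparse subsequences. It shows that the same sentence has no limit probability in $\GG(\bd)$ for almost every sampled $\bd$.
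\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write $c,C$ for positive constants that may change from line to line and do not depend on $n$. The relation $f\asymp g$ means $cg\le f\le Cg$, and w.h.p.\ means with probability tending to one. Given $D$, define
\[
F(x)=\Pr(D\ge x),\quad \ell(x)=x^2F(x),\quad V(x)=\EE[\min(D,x)^2],\quad q(x)=\frac{\EE[\min(D,x)^4]}{x^2}.
\]
Condition (2) of Theorem~\ref{thm:main} says that $\ell V^k\to0$ for every $k$. By Fubini's theorem,
\begin{equation}\label{eq:Vq}
V(x)=\int_0^x\frac{2\ell(s)}{s}\,ds,\qquad q(x)=\int_0^1 4s\,\ell(sx)\,ds .
\end{equation}
For a degree sequence put $m=\sum_v d_v$ and $\sigma=\sum_v d_v^2/m=1+\nu_n$. If $\bd$ is smooth, then $m\asymp n$ and the $D_n$ are uniformly integrable. Hence any $o(n)$ vertices have total degree $o(n)$, and in particular $\Delta_n=o(n)$. Statements about smooth sequences also apply when $n$ runs through a subsequence.

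\subsection{Half-edges and switchings}

In this subsection $\bd$ is smooth. Give each vertex $v$ a set of $d_v$ half-edges. Let $\cM$ be uniform among the perfect matchings of half-edges that produce a simple graph. This graph is $\GG_n(\bd_n)$. When $\nu_n\to\infty$, simple matchings are rare, so we cannot transfer results from the configuration model. We use instead a half-edge version of an estimate of Gao and Ohapkin~\cite[Theorem 1]{GO}. Conditioning on a partial matching $\Pi$ means conditioning on $\Pi\subseteq\cM$, an event assumed to have positive probability.

\begin{lemma}\label{lem:switch}
Let $\Pi$ have $o(n)$ pairs, and let $e,f$ be half-edges not covered by $\Pi$, at vertices $u,v$. Then $\Pr(ef\in\cM\mid\Pi)\le(1+o(1))/m$. Equality holds if $u\ne v$, no pair of $\Pi$ joins $u$ to $v$, and $d_ud_v=o(n)$. The errors are uniform given the two $o(n)$ bounds.
\end{lemma}

\begin{proof}
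We may assume that $u\neq v$ and that $\Pi$ does not join them. Among the simple matchings containing $\Pi$, let $\cA$ consist of those containing $ef$, and $\cB$ of those in which $u,v$ are not adjacent. We count the switchings from $\cA$ to $\cB$ that replace $ef,gg',hh'$ by $eg,fh,g'h'$. The closed neighbourhoods of boundedly many vertices contain $o(n)$ vertices, so they meet $o(n)$ pairs.

In a member of $\cA$, we may take any ordered pairs $(g,g'),(h,h')$ outside $\Pi$ such that both avoid the closed neighbourhoods of $u$ and $v$, and the second avoids those of the ends of the first. So there are $(1-o(1))m^2$ switchings. In a member of $\cB$, the half-edges $g,h$ are determined. We may take any ordered pair $(g',h')$ outside $\Pi$ that avoids the closed neighbourhoods of the vertices of $e,f,g,h$. So there are $(1-o(1))m$ inverse switchings. Therefore
\[
\Pr(ef\in\cM\mid\Pi)=(1+o(1))\,\Pr(u,v\text{ not adjacent}\mid\Pi)/m .
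\]
This gives the upper bound. Summing that bound over $e$ and $f$ shows that $u,v$ are adjacent with conditional probability $O(d_ud_v/m)$, which gives the equality.
\end{proof}

Let $H$ be a fixed graph. By Lemma~\ref{lem:switch}, the expected number of embeddings of $H$ that send each vertex $i$ into a prescribed set $J_i$ is
\begin{equation}\label{eq:first}
O\Bigl(m^{-|E(H)|}\prod_{i}\ \sum_{v\in J_i}d_v^{\deg_H(i)}\Bigr).
\end{equation}
We often explore $\cM$ by revealing the partners of half-edges one at a time. The history is a partial matching, so Lemma~\ref{lem:switch} applies for $o(n)$ steps. A vertex is \emph{fresh} if the exploration has not touched it.

A \emph{pattern} is a finite rooted tree in which each node carries a value from the support of $D$ that exceeds its number of children. An edge $vw$ \emph{leads from $v$ to} a pattern if the tree embeds in the graph minus $v$, with its root at $w$, so that values equal degrees.

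\begin{lemma}\label{lem:pattern}
Fix a pattern and condition on a partial matching $\Pi$ of bounded size. For each vertex $v$, with probability at least $1-Ce^{-cd_v}$, at least $cd_v$ edges outside $\Pi$ lead from $v$ to the pattern.
\end{lemma}

\begin{proof}
Take an unmatched half-edge of $v$ and try to reveal a copy of the pattern on fresh vertices, stopping at the first mismatch. Repeat until $v$ is exhausted. In total $O(\Delta_n)=o(n)$ pairs are revealed, so $\Omega(n)$ vertices of each required degree stay fresh. By Lemma~\ref{lem:switch}, each attempt succeeds with conditional probability at least $c$. An attempt uses at most two half-edges of $v$, and Chernoff's bound finishes the proof.
\end{proof}

\subsection{Sampled degrees}

An independent sample from $D$ satisfies Assumption~\ref{ass}(ii) in probability. Order it decreasingly. The Erd\H os--Gallai inequalities
\[
\sum_{i\le j}d_i\le j(j-1)+\sum_{i>j}\min(d_i,j)
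\]
are trivial for $j\ge\sqrt m+1$. For smaller $j$, w.h.p.\ the left side is $o(n)$ and the right side is $\Omega(n)$. The sum of the degrees is even with probability at least $1/2-o(1)$. So feasibility has probability bounded away from zero (see also~\cite{AL}), and events that hold w.h.p.\ for independent degrees hold w.h.p.\ in $\GG_n(D)$.

By passing to almost surely convergent subsequences, we may apply results on deterministic sequences to $\GG_n(D)$ whenever their hypotheses hold in probability.

\begin{lemma}\label{lem:sample}
The following hold for sampled degrees.
\begin{itemize}
\item[(a)] If $q(\sqrt n)\to0$, then $\sigma=O_{\Pr}(V(\sqrt n))$ and $n^{-2}\sum_vd_v^4=O_{\Pr}(q(\sqrt n))$.
\item[(b)] Let $W\to\infty$ and $t\le T=\sqrt{nW}$. Suppose that $V(t)\sim V(T)\sim W$ and $\sup_{s\le T}\ell(s)=o(W)$. Then w.h.p.\ $\Delta_n<T$, and both $\sum_{d_v\le t}d_v^2$ and $\sum_vd_v^2$ are $(1+o(1))nW$.
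\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $\Pr(\Delta_n\ge\sqrt n)\le\ell(\sqrt n)\le q(\sqrt n)$. So we may truncate at $\sqrt n$ and use Markov's inequality. In (b) we have $nF(T)=\ell(T)/W\to0$. For $s\in\{t,T\}$, the sum $\sum_{d_v\le s}d_v^2$ has mean $n(V(s)-O(\ell(s)))\sim nW$. By~\eqref{eq:Vq}, its variance is at most $nT^2q(T)=o(n^2W^2)$.
\end{proof}

\subsection{Logical preliminaries}

\begin{theorem}[Gaifman~\cite{Gaif}]\label{thm:gaif}
Every \fo{} sentence is equivalent to a Boolean combination of sentences of the form: there are $s$ vertices at pairwise distance greater than $2r$, each of which satisfies the formula $\psi$ inside its own ball of radius $r$.
\end{theorem}

Put $\log^*0=0$, and $\log^*u=1+\log^*\lfloor\log_2u\rfloor$ for integers $u\ge1$.

\begin{lemma}\label{lem:arith}
For each set $I$ of residues modulo $30$ there is an \fo{} sentence $\psi_I$ in $32$ binary relations that has a model of size $s\ge1$ if and only if $\log^*(s-1)\bmod30\in I$.
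\end{lemma}

\begin{proof}
Use a linear order, a membership relation, and unary predicates $P_0,\dots,P_{29}$, coded as diagonals of binary relations. Require that the first element has no members, and that the members of each later element arise from those of its predecessor by binary increment. If we identify the universe with $\{0,\dots,s-1\}$, the largest member of $u\ge1$ is then $\lfloor\log_2u\rfloor$. Require that the $P_i$ partition the universe, that $0\in P_0$, and that $u\ge1$ lies in $P_{i+1\bmod 30}$ when its largest member lies in $P_i$. Finally, require that the last element lies in some $P_i$ with $i\in I$.
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}

Under~\eqref{eq:tame} short cycles lie far apart, although their number may diverge. Section~\ref{sec:cycles} classifies them by the trees attached to them. Vertices of large degree almost always carry trees of a single type, so the divergence of $\nu_n$ affects only one parameter. The convergence law follows in Section~\ref{sec:conv}.

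Most of the work is in the converse, where $F$ may be very irregular. In Section~\ref{sec:knots} we show that if~\eqref{eq:crit} fails, then two short cycles meet w.h.p.\ along some sequence of orders $n$. Either this property already oscillates, or we obtain a lower bound on $q$ at all scales.

In the second case, Section~\ref{sec:links} finds suitable orders $n$, with bounded gaps on the $\log^*$ scale. At these orders, paths of a prescribed shape define several independent random digraphs on the vertices of large degree. We tune $n$ so that certain common neighbourhoods in these digraphs have bounded expected size.

In Section~\ref{sec:div} we choose one such neighbourhood $S$ that is unusually large, and define arithmetic on it. Using arithmetic on a small definable set to read off $\log^*$ is an idea of Kaufmann and Shelah~\cite{KS} and of Shelah and Spencer~\cite{SS}. Here we have no control over the sets defined by other choices of parameters. The sentence therefore also certifies that $S$ is large, by giving the elements of a fixed definable set distinct names in an iterated power set of $S$.

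\section{Cycle distribution}\label{sec:cycles}

Throughout this section $\bd$ is smooth and satisfies~\eqref{eq:tame}.

\begin{lemma}\label{lem:unicyclic}
For each $r$, w.h.p.\ every ball of radius $r$ contains at most one cycle.
\end{lemma}

\begin{proof}
A ball with two cycles contains a graph of bounded size with minimum degree at least $2$, with $h$ vertices and $e>h$ edges. Since $\sum_vd_v^i\le m\sigma\Delta_n^{i-2}$ for $i\ge2$, the bound~\eqref{eq:first} for such a graph is
\begin{equation}\label{eq:excess}
O\bigl(\sigma^{h}(\Delta_n^2/m)^{e-h}\bigr)=o(1).\qedhere
\end{equation}
\end{proof}

Fix integers $R,h\ge1$. All rooted trees have the same $0$-type. The $(j+1)$-type of a rooted tree records how many children of the root have each $j$-type, with all counts capped at $h$. The \emph{type} of a vertex $v$ on a given cycle is the $R$-type of the tree of non-backtracking walks from $v$ whose first edge is not on the cycle. The \emph{necklace} of the cycle is its sequence of types, up to rotation and reflection.

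Consider the branching process in which the root has $j$ children and every other individual has $i-1$ children with probability $i\,\Pr(D=i)/\EE[D]$. Let $\pi_j(\tau)$ be the probability that its $R$-type is $\tau$. Call $\tau$ \emph{admissible} if $\pi_{i-2}(\tau)>0$ for some $i\ge2$ in the support of $D$. By Assumption~\ref{ass}(iii), only admissible types occur on cycles.

The \emph{saturated} type $\tau_*$ has $h$ children of every $(R-1)$-type that a child can have in this process. Clearly $1-\pi_j(\tau_*)\le Ce^{-cj}$. Define
\[
b_n(\tau)=\frac1m\sum_{v:\,d_v\ge2}d_v(d_v-1)\,\pi_{d_v-2}(\tau).
\]
For admissible $\tau$ this is bounded away from zero. For $\tau\ne\tau_*$, bounded convergence shows that it has a finite limit, which depends only on $D$. Moreover,
\begin{equation}\label{eq:sat}
b_n(\tau_*)=\nu_n-\sum_{\tau\ne\tau_*}b_n(\tau).
\end{equation}
For a necklace $\omega=(\tau_1,\dots,\tau_l)$ of admissible types with $l\ge3$, let $Y_\omega$ be the number of cycles with that necklace. Put $\mu_n(\omega)=\prod_ib_n(\tau_i)/\aut(\omega)$, where $\aut(\omega)$ counts the rotations and reflections that fix the sequence.

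\begin{lemma}\label{lem:necklace}
Suppose that $\nu_n\to\nu\in[0,\infty]$. Then each $\mu_n(\omega)$ has a limit $\mu(\omega)\in(0,\infty]$ determined by $D$ and $\nu$. If $\mu(\omega)=\infty$, then $Y_\omega\to\infty$ in probability. Any finitely many of the remaining $Y_\omega$ converge jointly to independent Poisson variables with means $\mu(\omega)$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:sat}. By Chebyshev's inequality and the method of moments, the others follow once we prove, for falling factorials of fixed orders, that
\begin{equation}\label{eq:mom}
\EE\Bigl[\prod_\omega(Y_\omega)_{j_\omega}\Bigr]=(1+o(1))\prod_\omega\mu_n(\omega)^{j_\omega}.
\end{equation}
By~\eqref{eq:excess}, tuples of cycles that are not vertex-disjoint contribute $o(1)$. Let $\Pi$ be a partial matching that forms disjoint cycles of the required lengths, on $l$ vertices in total. By Lemma~\ref{lem:switch} it has probability $(1+o(1))m^{-l}$. Prescribe a type $\tau_v$ for each of its vertices, and let $p_\Pi$ be the conditional probability that these are the true types. We claim that, uniformly in $\Pi$,
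\begin{equation}\label{eq:types}
\Bigl|p_\Pi-\prod_v\pi_{d_v-2}(\tau_v)\Bigr|\le o(1)\prod_{v:\,\tau_v\ne\tau_*}e^{-cd_v}.
\end{equation}

Each $(R-1)$-type occurring in $\tau_*$ is forced by some pattern. By Lemma~\ref{lem:pattern}, the vertex $v$ is therefore saturated with conditional probability at least $1-Ce^{-cd_v}$. So the left side of~\eqref{eq:types} is at most $Ce^{-cd_v}$ for each $v$ with $\tau_v\ne\tau_*$.

The left side is also $o(1)$. To see this, pass to a subsequence on which each $d_v$ is constant or tends to infinity. Vertices of the second kind are saturated w.h.p.\ in both models. Explore to depth $R$ from the vertices of the first kind. By Lemma~\ref{lem:switch}, each finite outcome of the independent branching processes is obtained on fresh vertices with the correct limit probability, and these probabilities add up to one. A geometric mean of our bounds now gives~\eqref{eq:types}.

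Sum over $\Pi$, noting that there are $d_v(d_v-1)$ choices of half-edges at $v$. The main terms give the right side of~\eqref{eq:mom}, because allowing repeated vertices changes the sum by $O(\sigma^l\Delta_n^2/m)=o(1)$. If $i$ of the prescribed types equal $\tau_*$, the errors add up to $o(\sigma^i)$. This is negligible, since $\sigma=O(b_n(\tau_*))$ whenever $\tau_*$ is admissible.
\end{proof}

\subsection{Previous results}

Classifying short cycles by capped tree types is the method of Lynch~\cite{Lynch92,Lynch05}; see also~\cite{Spencer}. For finite variance, the distribution of short cycles and their neighbourhoods is described in~\cite{LP}. The new ingredient here is the weighted error in~\eqref{eq:types}. It allows counts with finite and infinite limits to be treated together, directly in the simple graph.

\section{First part of Theorem~\ref{thm:main}: Convergence}\label{sec:conv}

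\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose that $\nu_n\to\nu$, and consider a sentence of the form in Theorem~\ref{thm:gaif}.

Assume first that $\psi$ holds at the root of some tree of height at most $r$ whose vertices at depth less than $r$ have degrees in the support of $D$. Explore to depth $r+1$ from a fixed number of uniformly chosen vertices. By Lemma~\ref{lem:switch}, we find w.h.p.\ disjoint trees, and they are asymptotically independent. Each agrees with the given tree up to depth $r$ with positive limit probability. The number of starting vertices is arbitrary, so the sentence holds w.h.p.

Otherwise, every vertex that satisfies $\psi$ lies within distance $r$ of a cycle of length at most $2r+1$. By Lemma~\ref{lem:unicyclic}, w.h.p.\ these cycles are at pairwise distance greater than $4r$, and their $2r$-neighbourhoods are unicyclic. The largest number of witnesses at pairwise distance greater than $2r$ is then a sum of contributions from the individual cycles.

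Each contribution, capped at $s$, is determined by \fo{} properties of bounded quantifier rank of the $2r$-neighbourhood with its cycle marked. Take $R=2r$ and let $h$ be at least that rank. Two such neighbourhoods with the same necklace have the same properties of this rank. Indeed, Duplicator wins the Ehrenfeucht--Fra\"iss\'e game by matching the cycles and answering each newly entered branch with an unused branch of the same type. Hence the truth of the sentence is w.h.p.\ a fixed function of finitely many of the variables $\min(Y_\omega,s)$.

Increasing $R$ and $h$ refines the types, so the same is true for Boolean combinations. By Lemma~\ref{lem:necklace}, every sentence has a limit probability that depends only on $D$ and $\nu$.

Conversely, along a subsequence with $\nu_n\to\nu\in[0,\infty]$, Lemma~\ref{lem:necklace} shows that the probability of containing a triangle tends to $1-e^{-\nu^3/6}$. A convergence law therefore forces $\nu_n$ to converge.
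\end{proof}

\begin{lemma}\label{lem:positive}
In Theorem~\ref{thm:main}, (2) implies (1) and (3). If in addition $\EE[D^2]=\infty$, the limit probabilities are dense in $[0,1]$.
\end{lemma}

\begin{proof}
Under (2) the function $\ell$ is bounded, so $V(x)\le V(sx)+C\log(1/s)$ for $0<s\le1$. By~\eqref{eq:Vq} and dominated convergence,
\[
q(x)V(x)^k\le\int_0^14s\,\ell(sx)\,(1+V(sx))^k\,(1+C\log(1/s))^k\,ds\longrightarrow0 .
\]
As $\Delta_n^4\le\sum_vd_v^4$, Lemma~\ref{lem:sample}(a) shows that~\eqref{eq:tame} holds in probability. By the law of large numbers, $\nu_n\to\EE[D(D-1)]/\EE[D]\in[0,\infty]$. Theorem~\ref{thm:det} and Lemma~\ref{lem:unicyclic} give (1) and (3).

For fixed $j$, consider the number of triangles whose vertices all have degree at most $j$. By Lemma~\ref{lem:switch} and the method of moments, it is asymptotically Poisson with mean $\frac16(\EE[D(D-1);D\le j]/\EE[D])^3$. Every value of this Poisson distribution function is a limit probability. If $\EE[D^2]=\infty$, the mean tends to infinity with $j$. The largest atom then tends to zero, and density follows.
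\end{proof}

\section{Intersecting cycles}\label{sec:knots}

From now on we assume that condition (2) of Theorem~\ref{thm:main} fails. Finite variance would make $V$ bounded and $\ell\to0$. Hence $V\to\infty$, and $D$ has infinite support.

Fix a constant $d_*$, to be specified in Section~\ref{sec:links}, and call a vertex \emph{big} if its degree exceeds $d_*$. A vertex is a \emph{$K$-knot} if it is the only common vertex of two cycles of length at most $K$ that consist of big vertices. By~\eqref{eq:first}, the expected number of $K$-knots in a set $J$ is
\begin{equation}\label{eq:knots}
O\Bigl(\sigma^{2K-2}\,n^{-2}\sum_{v\in J}d_v^4\Bigr).
\end{equation}

\begin{lemma}\label{lem:grow}
Let $\bd$ be smooth and fix an integer $j\ge0$. Suppose that $t\Delta_n=o(n)$ and that $\beta=m^{-1}\sum_{d_w\le t}d_w^2$ tends to infinity. Then each vertex $v$ with $d_v\ge\max(t,\sqrt n\,\beta^{-j})$ is a $(4j+5)$-knot with probability at least $1-Ce^{-c\sqrt\beta}$.
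\end{lemma}

\begin{proof}
We have $\beta\le t\le\Delta_n$, and so $t=o(\sqrt n)$. Let $L\ge1$ be the least integer with $\sqrt{n\beta}\,\beta^{-L/2}\le d_v/5$, and put $h_i=\sqrt{n\beta}\,\beta^{(i-L)/2}$. Then $L\le2j+2$ and $h_0\ge t/(5\sqrt\beta)$.

We grow four trees from $v$ that are otherwise disjoint. At the start of round $i=0,\dots,L-1$, each tree owns at least $h_i$ unmatched half-edges at depth $i$. For $i=0$ these are four disjoint sets of half-edges of $v$. In each tree, reveal the partners of at most $h_i/10$ of them. Whenever the partner is at a fresh vertex $w$ with $d_*<d_w\le t$, add $w$ to the tree, which gains $d_w-1$ half-edges. Stop once the tree has gained $2h_{i+1}$ half-edges. A round matches at most $0.8h_i$ half-edges. So no tree runs out, and after a successful round each tree keeps at least $h_{i+1}$ unmatched half-edges at depth $i+1$.

In total we reveal $O(\sqrt{n\beta})=o(n)$ pairs. The touched vertices with degree in $(d_*,t]$ have total degree $O(\sqrt{n\beta})$, so their squared degrees add up to $O(t\sqrt{n\beta})=o(n\beta)$. By Lemma~\ref{lem:switch}, the gain in each step has conditional mean at least $\beta/2$. It also lies in $[0,t]$. Since $h_{i+1}=o(h_i\beta)$, Chernoff's bound shows that a round fails with probability at most $4e^{-ch_i\beta/t}\le4e^{-c\sqrt\beta}$.

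No pair between two vertices at depth $L$ has been revealed so far. Reveal up to $h_L/10$ partners from depth $L$ of the first tree, stopping when one lies at depth $L$ of the second tree. Each step succeeds with probability at least $ch_L/n$, so all of them fail with probability at most $e^{-c\beta}$. Join the third tree to the fourth in the same way. This gives two cycles of length $2L+1\le 4j+5$ that meet only in $v$.
\end{proof}

\begin{lemma}\label{lem:dich}
There is $K\ge1$ such that the probability that $\GG_n(D)$ has a $K$-knot has upper limit $1$. If $\liminf_{x\to\infty}q(x)V(x)^{2K}=0$, this probability has lower limit $0$.
\end{lemma}

\begin{proof}
Suppose that $\ell(x)\to\infty$ along some sequence, and take even $n\le x^2$ with $n\sim x^2$. W.h.p.\ some degree is at least $\sqrt n$. Apply Lemma~\ref{lem:grow} with $j=0$ and with $t\to\infty$ sufficiently slowly.

Suppose instead that $\ell$ is bounded. For some $k\ge1$ we have $\ell(x)\ge W^{-k}$ along a sequence $x\to\infty$, where $W=V(x)$. Take even $n\sim x^2W^{k+1}$. Then $nF(x)\to\infty$, so w.h.p.\ some degree is at least $x$. By~\eqref{eq:Vq}, $V(\sqrt{nW})=W+O(\log W)$. Lemma~\ref{lem:sample}(b) with $t=x$ gives $\beta\asymp W$ and $t\Delta_n=O(nW^{-k/2})$. Apply Lemma~\ref{lem:grow} with $j=k+1$.

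For the second claim, take a sequence on which $q(x)V(x)^{2K}\to0$, and even $n\le x^2$ with $n\sim x^2$. Then $q(\sqrt n)V(\sqrt n)^{2K}\to0$. By Lemma~\ref{lem:sample}(a) and~\eqref{eq:knots}, w.h.p.\ there is no $K$-knot.
\end{proof}

In particular, condition (3) of Theorem~\ref{thm:main} fails. It remains to find an oscillating sentence. Having a $K$-knot is an \fo{} property. So by Lemma~\ref{lem:dich}, after renaming $2K+1$ as $K$, we may assume that
\begin{equation}\label{eq:lower}
q(x)V(x)^K\ge1\qquad\text{for all large }x.
\end{equation}

\section{Random digraphs on the hubs}\label{sec:links}

\subsection{Choice of the number of vertices}

To each large integer $X$ we attach an order $n$. In this section and the next, asymptotics refer to $X\to\infty$. Put $k_0=200(K+1)$. The next two lemmas involve only the degrees, and are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scale}
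For every large $X$ there are powers of two $x,\theta\ge1$ such that $N=\theta\ell(x)$ satisfies $\frac14\log\log X\le N\le\min(X^4,x\,\EE[D])$,
\begin{equation}\label{eq:peak}
F(2x)\le\tfrac34F(x),\qquad \ell(s)\le N^{0.01}\ell(x)\ \text{ for all }s\le x,
\end{equation}
and one of the following holds.
\begin{itemize}
\item[(A)] $\theta=1$.
\item[(B)] $\ell\le\log\log X$ on $(0,X]$, and $W=V(\sqrt X)$ satisfies
\[
(\log X)^c\le W\le\log^2X,\quad \theta\asymp W^{k_0},\quad N\le W^{k_0+1},\quad x=\sqrt X\,W^{O(1)} .
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:weights}
For such $x,\theta,N$ there are powers of two $\rho\ge2x$ and $y\le\rho/2$ with the following property. Put $n=\theta\rho^2$, $\xi=x/\rho$ and $\eta=y/\rho$. Sample $n$ degrees and define $a_v=d_v/\rho$,
\[
\cH=\{v:a_v\ge N^{-2/3}\},\quad \cX=\{v:\xi\le a_v<2\xi\},\quad \cY=\{v:\eta\le a_v<2\eta\}.
\]
Then $N^{-1/50}\le\xi\le2N^{-1/400}$, and w.h.p.
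\begin{equation}\label{eq:W1}
\cX,\cY\subseteq\cH,\qquad|\cX|\ge N,\qquad|\cH|\le N^3,\qquad\sum_{v\notin\cH}a_v^4\le N^{-1/4}.
\end{equation}
Moreover, with $f(a)=\xi^{101}\eta^{20}a^{125}$, w.h.p.
\begin{equation}\label{eq:W2}
\sum_{v\in\cH}\frac{f(a_v)}{(1+a_v)^{250}}\le C,\qquad\sum_{v\in\cH,\,a_v\le1}f(a_v)\ge\frac12,\qquad\sum_{v\in\cY}f(a_v)\ge\frac c{\log N}.
\end{equation}
\end{lemma}

The elements of $\cH$ are called \emph{hubs}. Their degrees are at least $xN^{-2/3}\ge cN^{1/3}$. Put $k=0$ in case (A) and $k=k_0$ in case (B). In case (B), let also
\[
K'=36k+9,\qquad t_1=\sqrt n\,W^{-K'-1},\qquad t_2=\sqrt n\,W^{-9k}.
\]
All hubs then have degree greater than $t_2$. The numbers $t_1$ and $\sqrt{nW}$ have the form $\sqrt X\,W^{O(1)}$, so by~\eqref{eq:Vq} the function $V$ is $(1+o(1))W$ at both. Lemma~\ref{lem:sample}(b) gives, w.h.p.,
\begin{equation}\label{eq:B}
\Delta_n<\sqrt{nW},\qquad\sigma\asymp W,\qquad\sum_{d_*<d_v\le t_1}d_v(d_v-1)\asymp nW .
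\end{equation}
We now fix smooth degrees with all the properties above. In both cases $\sigma^k\asymp\theta$.

\subsection{Links}

We use the following finite list of \emph{colours}:
\[
\mathsf b_1,\mathsf b_2,\mathsf b_3,\quad\mathsf u_1,\dots,\mathsf u_{100},\quad\mathsf v_1,\dots,\mathsf v_{20},\quad\mathsf s,\quad\mathsf l_1,\dots,\mathsf l_{20},\quad\mathsf r,\quad\mathsf t,\quad\mathsf z .
\]
In the support of $D$, choose a value $\delta_0$ and two values $\delta_\gamma^-,\delta_\gamma^+$ for each colour $\gamma$, all distinct and at least $2$. Let $d_*$ be the largest of them.

\begin{definition}
A \emph{$\gamma$-link} from $u$ to $v$ is a path $u,p_0,p_1,\dots,p_{k+1},v$, or a cycle if $u=v$, such that
\begin{itemize}
\item[(1)] $u,v,p_1,\dots,p_k$ are big;
\item[(2)] $p_0$ and $p_{k+1}$ have degrees $\delta_\gamma^-$ and $\delta_\gamma^+$, and their edges outside the link all go to vertices of degree $\delta_0$;
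\item[(3)] none of $p_1,\dots,p_k$ is a $K'$-knot.
\end{itemize}
The $p_i$ are its \emph{inner vertices}. If such a link exists, we say that there is an \emph{arc} $u\arc\gamma v$. Let $B$ be the set of vertices $v$ that have a $\mathsf b_1$-link and a $\mathsf b_2$-link to themselves meeting only in $v$, and no $\mathsf b_3$-link to themselves.
\end{definition}

Arcs and $B$ are defined by \fo{} formulas that depend on $X$ only through $k$. Put $A=\sum_{v\in\cH}a_v$, so that the hubs have $m_\cH=\rho A$ half-edges. Note that $A\ge N\xi\to\infty$, and that $m_\cH^2\le N^3\sigma m$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:links}
W.h.p.\ the following hold.
\begin{itemize}
\item[(a)] If $k>0$, every hub is a $K'$-knot.
\item[(b)] Distinct links between hubs have no common inner vertex.
\item[(c)] For each colour, the number of links between hubs is of order $A^2$.
\item[(d)] $B\subseteq\cH$.
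\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k>0$. There are $O(W^{18k+1})$ vertices of degree at least $t_2$. Apply Lemma~\ref{lem:grow} with $t=t_2$ and $j=9k+1$, using~\eqref{eq:B}. It shows that w.h.p.\ all of them are $K'$-knots. On the other hand, by~\eqref{eq:knots} the expected number of $K'$-knots of degree at most $t_1$ is $O(\sigma^{2K'}t_1^2/n)=o(1)$.

Let $\cL(t)$ be the set of links between hubs when condition (3) is replaced by $d_{p_1},\dots,d_{p_k}\le t$. We have shown that w.h.p.\ the true set of links between hubs lies between $\cL(t_1)$ and $\cL(t_2)$. For $k=0$, we let both symbols denote the true set.

(b) For $k=0$, each inner vertex determines the link. For $k>0$, consider two distinct members of $\cL(t_2)$ with a common inner vertex. Suppose that their union has $i\le2k+4$ inner vertices, $e$ edges between inner vertices, and $h\le4$ edges to hubs. In the union all inner vertices have degree at least $2$, and one has degree at least $3$. So $b=2e+h-2i\ge1$. By Lemma~\ref{lem:switch}, the expected number of unions of this shape is at most
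\[
C\,m^{-e-h}\,m_\cH^h\,(m\sigma)^i\,t_2^{\,b}=C\sigma^i\Bigl(\frac{m_\cH}{\sqrt m}\Bigr)^h\Bigl(\frac{t_2}{\sqrt m}\Bigr)^b=O\bigl(W^{8k+12}\,W^{-9k}\bigr)=o(1).
\]

(c) Encode a $\gamma$-link in $\cL(t)$ by the pairs on its path, together with the $g=\delta_\gamma^-+\delta_\gamma^+-4$ further pairs at $p_0$ and $p_{k+1}$. For $t\in\{t_1,t_2\}$, the number of simple partial matchings of this form is of order $m_\cH^2\,n^{2+g}(n\sigma)^k$. For $k>0$ this uses~\eqref{eq:B} and $t_2^2=o(n)$. In every pair the product of the two degrees is $o(n)$, so each of these matchings has probability $(1+o(1))m^{-k-3-g}$. The expected count is therefore of order $m_\cH^2\theta/n=A^2$.

Two links without common inner vertices have no common pair. By Lemma~\ref{lem:switch}, they contribute at most $1+o(1)$ times the squared mean to the second factorial moment. By the proof of (b), the other pairs of links contribute $o(1)$. Chebyshev's inequality gives (c).

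(d) By~\eqref{eq:first} and~\eqref{eq:W1}, the expected size of $B\setminus\cH$ is
\[
O\Bigl(\sigma^{2k}n^{-2}\sum_{v\notin\cH}d_v^4\Bigr)=O\Bigl(\sum_{v\notin\cH}a_v^4\Bigr)=o(1).\qedhere
\]
\end{proof}

By (b) and (d), w.h.p.\ $B$ is the set of hubs with loops of colours $\mathsf b_1$ and $\mathsf b_2$ and no loop of colour $\mathsf b_3$. Next we compare the arcs with independent ones.

\begin{lemma}\label{lem:couple}
There are a constant $\kappa\ge1$, a $\sigma$-field $\cF$, and variables $E^\gamma_{uv}$ for $u,v\in\cH$ on an extension of the probability space, such that w.h.p.\ the following hold conditionally on $\cF$.
\begin{itemize}
\item[(a)] The $E^\gamma_{uv}$ are independent exponential variables of mean $1$.
\item[(b)] Different colours are independent, where the data of a colour $\gamma$ consist of its arcs between hubs and of the variables $E^\gamma_{uv}$.
\item[(c)] With probability $1-o(1)$, for all colours $\gamma$ and all hubs $u,v$,
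\[
E^\gamma_{uv}\le a_ua_v/\kappa\quad\Longrightarrow\quad u\arc\gamma v\quad\Longrightarrow\quad E^\gamma_{uv}\le\kappa a_ua_v .
\]
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{port} is a vertex whose degree is one of the $\delta_\gamma^\pm$ and which has exactly one neighbour in $\cH$. Let $\cF$ record the graph with the edges between ports and hubs deleted, and the number of ports of each degree at each hub. The ports can be read from $\cF$, since they are the non-hubs that lost an edge. Every assignment of ports to hubs with the recorded numbers gives a simple graph with the same degrees and the same record. Hence, given $\cF$, the assignments for the different port degrees are uniform and independent.

Knots involve only big vertices, so they are determined by $\cF$. Suppose that Lemma~\ref{lem:links}(a) holds. In a link between hubs, $p_0$ and $p_{k+1}$ are then ports. The list of all inner paths $p_0,\dots,p_{k+1}$ of such links is determined by $\cF$, and only the hubs at their ends remain random. So the colours are independent.

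Apply Lemma~\ref{lem:pattern} to a root of value $\delta_\gamma^\pm$ with $\delta_\gamma^\pm-1$ children of value $\delta_0$. There are at most $N^3$ hubs, each of degree at least $cN^{1/3}$. So w.h.p.\ each hub $v$ has between $cd_v$ and $d_v$ ports of each degree. Fix a record with this property and with properties (a)--(c) of Lemma~\ref{lem:links}.

Fix a colour, and reveal the two ends of its links, one link at a time. The proportion of ports of either degree that are used is $O(A^2/m_\cH)=O(\theta m_\cH/n)$. This is $o(1)$: in case (A) because $|\cH|=o(n)$, and in case (B) because $\theta m_\cH\le\sqrt n\,W^{O(1)}$. By the hypergeometric tail bound, w.h.p.\ no hub uses half of its ports of either degree. As long as this is so, the conditional probability $\pi(u,v)$ that the next link goes from $u$ to $v$ is of order $a_ua_v/A^2$.

We realise this process in continuous time. For each $(u,v)$ take an independent Poisson process of intensity $a_ua_v$ on $[0,\infty)^2$. Scan the points $(t,h)$ by increasing $t$. A point creates the next link, from $u$ to $v$, if $h\le A^2\pi(u,v)/(a_ua_v)$ for the current $\pi$. The links have the correct law and arrive at total rate $A^2$. Their number is of order $A^2$, so w.h.p.\ the last one arrives at a time of order one.

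Thus there is a constant $\kappa$ such that, w.h.p., every point of $[0,\kappa^{-1/2}]^2$ creates a link, and every link is created by a point of $[0,\kappa^{1/2}]^2$. Let $E^\gamma_{uv}$ be the minimum of $a_ua_v\max(t,h)^2$ over the points of the process for $(u,v)$. This variable is exponential of mean $1$, and (c) holds.
\end{proof}

\section{Second part of Theorem~\ref{thm:main}: An oscillating sentence}\label{sec:div}

\subsection{The sentence}

Given vertices $z_0,y_0,z_1$, define
\begin{gather*}
U=\{w\in B:z_0\arc{\mathsf u_i}w\text{ for all }i\le100\},\qquad U'=\{w\in U:y_0\arc{\mathsf v_i}w\text{ for all }i\le20\},\\
S=\{w\in U':z_1\arc{\mathsf s}w\}.
\end{gather*}
The \emph{label} $\lab(w)$ of $w\in U$ is the list of the twenty sets $\{u\in S:u\arc{\mathsf l_i}w\}$. For $\tau\in S^{20}$, let $U_\tau$ be the set of $w\in U$ with label $(\{\tau_1\},\dots,\{\tau_{20}\})$. Each vertex $z$ defines a binary relation
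\[
R_z=\{(u,u')\in S^2:z\arc{\mathsf r}w\text{ for some }w\in U_{(u,u',\dots,u')}\}.
\]
For $U^*\in\{U,U'\}$, the \emph{trace} of $z$ on $U^*$ is $\tr(z)=\{\lab(w):w\in U^*,\ z\arc{\mathsf t}w\}$. Let $Z$ be the set of $z\in B$ whose trace differs from that of every other element of $B$. We say that $S$ is \emph{certified} if the following holds for one of the two choices of $U^*$: for all distinct $b,b'\in B$, some $z\in Z$ has a $\mathsf z$-arc to exactly one of $b,b'$.

Equality of labels is an \fo{} condition, and hence so is equality of traces. So there is an \fo{} sentence $\varphi_{k,I}$ that says:
\begin{quote}
There are $z_0,y_0,z_1$ for which $S$ is non-empty and certified, and $32$ vertices $z$ whose relations $R_z$ make $S$ a model of $\psi_I$.
\end{quote}
In any graph, a set $S$ of size $s$ allows at most $2^{20s}$ labels, so $|Z|\le2^{2^{20s}}$. If $S$ is certified, then $|B|\le2^{|Z|}$, and therefore
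\begin{equation}\label{eq:sound}
s\le|B|\le2^{2^{2^{20s}}}.
\end{equation}

\subsection{Existence of the parameters}

\begin{lemma}\label{lem:param}
W.h.p.\ $N^{0.9}\le|B|\le N^3$, and there are $z_0,y_0,z_1$ such that $S$ is non-empty and certified and every binary relation on $S$ equals some $R_z$.
\end{lemma}

\begin{proof}
All parameters will be hubs. Since $B\subseteq\cH$, only arcs between hubs matter. We work in the coupling of Lemma~\ref{lem:couple} and expose the colours in the listed order, each time conditioning on the earlier ones.

Call an arc \emph{sure} if $E^\gamma_{uv}\le a_ua_v/\kappa$, and \emph{possible} if $E^\gamma_{uv}\le\kappa a_ua_v$. The \emph{intensity} of a set of ordered pairs $(u,v)$ is $\alpha=\sum a_ua_v$. In a given colour, the set contains a sure arc with probability $1-e^{-\alpha/\kappa}$, and no possible arc with probability $e^{-\kappa\alpha}$. Two disjoint sets of pairs are \emph{separated} if one contains a sure arc and the other contains no possible arc. If the first has intensity $\alpha=O(1)$, then
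\begin{equation}\label{eq:sep}
\Pr(\text{the two sets are separated})\ge c\alpha,
\end{equation}
whatever the intensity $\alpha'$ of the second. Indeed, we ask for the sure arc in the first set if $\alpha'\le1$, and in the second set otherwise. The \emph{mass} of a set $Q\subseteq\cH$ is $\mu(Q)=\xi\sum_{w\in Q}a_w$.

\medskip\noindent\emph{Step 1: the sets $B$, $U$ and $U'$.}
W.h.p.\ every hub with $a_w>\log N$ has a sure $\mathsf b_3$-loop, and so lies outside $B$. A hub with $a_w\le1$ has sure loops of colours $\mathsf b_1,\mathsf b_2$ and no possible $\mathsf b_3$-loop with probability at least $ca_w^4$. Hence w.h.p.
\[
|B\cap\cX|\ge cN\xi^4\ge N^{0.9}.
\]

Take $z_0\in\cX$ and $y_0\in\cY$, both fixed in advance. Using sure and possible arcs in the same way, we find that $U$ lies between two random sets with independent memberships. The larger contains $w$ with probability at most $C\xi^{100}a_w^{104}e^{-a_w^2/\kappa}$. The smaller contains $w$ with probability at least $c\xi^{100}a_w^{104}$ when $a_w\le1$. Put $f_1(a)=\xi\eta^{20}a^{21}$, which is at most $N^{-c}$ for $a\le\log N$. By~\eqref{eq:W2} and Chernoff's bound, w.h.p.
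\begin{equation}\label{eq:U}
\sum_{w\in U}f_1(a_w)\le C,\qquad\sum_{w\in U,\,a_w\le1}f_1(a_w)\ge c,\qquad\sum_{w\in U\cap\cY}f_1(a_w)\ge\frac c{\log N}.
\end{equation}
The same argument with the colours $\mathsf v_i$ gives, w.h.p.,
\begin{equation}\label{eq:Uprime}
\mu(U')\le C,\qquad\mu(U'\cap\cY)\ge c/\log N .
\end{equation}

\medskip\noindent\emph{Step 2: the set $S$.}
We speak of the \emph{sparse case} if $\eta\le(\log N)^{-0.1}$, and of the \emph{dense case} otherwise. Put $s=\lfloor(\log N)^{0.1}\rfloor$ in the sparse case and $s=\lfloor(\log N)^{0.3}\rfloor$ in the dense case.

By~\eqref{eq:Uprime}, $|U'\cap\cY|\ge c/(\xi\eta\log N)\ge s$. A given $z\in\cX$ has $s$ sure $\mathsf s$-arcs into $U'\cap\cY$, and no other possible $\mathsf s$-arc into $U'$, with probability at least
\[
\binom{|U'\cap\cY|}{s}(c\xi\eta)^s\,e^{-2\kappa\mu(U')}\ge\Bigl(\frac{c}{s\log N}\Bigr)^s=N^{-o(1)}.
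\]
These events are independent and $|\cX|\ge N$. So w.h.p.\ we can choose $z_1$ with $S\subseteq\cY$ and $|S|=s$.

\medskip\noindent\emph{Step 3: relations on $S$.}
Let $\tau\in S^{20}$ and $w\in U$. The twenty arcs $\tau_i\arc{\mathsf l_i}w$ are all possible with probability at most $C(\eta a_w)^{20}$. Now let $a_w\le1$. With probability at least $c(\eta a_w)^{20}e^{-40\kappa s\eta}$, they are all sure and no other arc of these colours from $S$ to $w$ is possible. Each $w\in U$ has mass at most $N^{-c}$, while $e^{-40\kappa s\eta}=N^{-o(1)}$. By~\eqref{eq:U}, Chernoff's bound and a union bound, w.h.p.
\begin{equation}\label{eq:Utau}
c\,e^{-40\kappa s\eta}\le\mu(U_\tau)\le C\qquad\text{for all }\tau\in S^{20}.
\end{equation}

Fix a binary relation on $S$. The sets $U_\tau$ are disjoint. So the sure and possible $\mathsf r$-arcs from a given $z\in\cX$ force $R_z$ to equal this relation with probability at least $e^{-Cs^3}=N^{-o(1)}$. There are at least $N$ independent trials and only $2^{s^2}\le N$ relations. Hence w.h.p.\ all relations occur.

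\medskip\noindent\emph{Step 4: traces in the sparse case.}
Take $U^*=U$. Here $s\eta\le1$, so by~\eqref{eq:Utau} all $s^{20}\ge c\log^2N$ sets $U_\tau$ have mass of order one. Let $z\in\cX$, and let $z'$ be any other hub. If $\{z\}\times U_\tau$ and $\{z'\}\times U_\tau$ are separated in colour $\mathsf t$ for some $\tau$, then $\tr(z)\ne\tr(z')$. By~\eqref{eq:sep}, there is no such $\tau$ with probability at most $e^{-c\log^2N}$. A union bound shows that w.h.p.\ $B\cap\cX\subseteq Z$.

\medskip\noindent\emph{Step 5: traces in the dense case.}
Take $U^*=U'$ and split $U'$ into classes of equal label. Put $\varepsilon=\exp(-(\log N)^{0.05})$, and call a class \emph{light} if its mass is at most $\varepsilon$. We first show that the colours $\mathsf l_i$ w.h.p.\ produce light classes of total mass at least $c/\log N$.

Let $w\in U'\cap\cY$ and $w'\in U'\setminus\{w\}$. Their labels differ if $(u,w)$ and $(u,w')$ are separated in colour $\mathsf l_1$ for some $u\in S$. By~\eqref{eq:sep}, this fails with probability at most $e^{-c\eta^2s}\le\exp(-c(\log N)^{0.1})$. By~\eqref{eq:Uprime}, the expected mass of $w$ together with all $w'$ for which it fails is $o(\varepsilon)$. So this mass exceeds $\varepsilon$ with probability $o(1)$, uniformly in $w$. By Markov's inequality, w.h.p.\ at least half of the mass of $U'\cap\cY$ lies in light classes, as claimed.

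Now expose the colour $\mathsf t$. Put $j=\lceil(\log N)^{0.96}\rceil$, and call $z\in B\cap\cX$ \emph{marked} if it has sure arcs into at least $j$ light classes. The light classes can be arranged into $j$ disjoint groups, each of mass at least $c/(j\log N)$. So each $z$ is marked with probability at least $(\log N)^{-3j}=N^{-o(1)}$, independently of the others. W.h.p.\ at least $N^{0.8}$ vertices are marked.

We claim that w.h.p.\ all marked vertices lie in $Z$. Fix $z\in\cX$ and a hub $z'\ne z$. Suppose first that $a_{z'}\le\xi\log^4N$. If $z$ is marked and the traces agree, then there are $j$ light classes into which both vertices have possible arcs. This has probability at most
\[
\Bigl(\sum_{Q\text{ light}}2\kappa^2\mu(Q)^2\log^4N\Bigr)^j\le(C\varepsilon\log^4N)^j\le N^{-7}.
\]
Suppose instead that $a_{z'}>\xi\log^4N$. For each light class $Q$, with probability at least $c\mu(Q)\log^4N$, there is a sure arc from $z'$ into $Q$ and no possible arc from $z$ into $Q$. In that case the traces differ. The probability that this happens for no $Q$ is at most $e^{-c\log^3N}$. There are at most $N^6$ pairs $(z,z')$, so the claim follows.

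\medskip\noindent\emph{Step 6: the certificate.}
In both cases $|Z\cap\cX|\ge N^{0.8}$, and we have not yet used the colour $\mathsf z$. Let $b,b'\in B$ be distinct. For $z\in\cX$ we have $N^{-0.7}\le a_za_b\le1$. By~\eqref{eq:sep}, the probability that $(z,b)$ and $(z,b')$ are separated for no $z\in Z\cap\cX$ is at most $\exp(-cN^{0.1})$. A union bound over $b,b'$ shows that $S$ is certified w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:positive} and~\ref{lem:dich}, it only remains to find an oscillating sentence when (2) fails and~\eqref{eq:lower} holds.

For large $X$, take $n=n(X)$ and $k=k(X)\in\{0,k_0\}$ as in Section~\ref{sec:links}. The order $n(X)$ is even and tends to infinity. Recall that $\frac14\log\log X\le N\le X^4$. When $N^{0.9}\le|B|\le N^3$, inequality~\eqref{eq:sound} shows that \emph{every} certified set $S$ satisfies
\[
\log^*X-6\le\log^*(|S|-1)\le\log^*X+1 .
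\]
For $i\in\{0,10,20\}$, let $I_i=\{i-6,\dots,i+1\}$ modulo $30$. These three sets are disjoint. Let $X\to\infty$ with $\log^*X\equiv i\pmod{30}$. By Lemmas~\ref{lem:arith} and~\ref{lem:param}, the graph $\GG_{n(X)}(D)$ w.h.p.\ satisfies $\varphi_{k(X),I_i}$, and w.h.p.\ does not satisfy $\varphi_{k(X),I_{i'}}$ for $i'\ne i$.

In each of the three residue classes, some value of $k(X)$ occurs for infinitely many $X$. There are only two possible values, so two classes $i\ne i'$ share such a value $k$. The probability of $\varphi_{k,I_i}$ tends to $1$ along one sequence of orders, and to $0$ along another.
\end{proof}

\appendix
\section{Proof of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Put $\Lambda=\log\log X$, and note that $\ell(s')\le4\ell(s)$ for $s\le s'\le2s$. In both cases we start from a power of two $x_0$ and double it until $F(2x)\le\frac34F(x)$. Each doubling multiplies $\ell(x)$ by at least $3$, and $xF(x)$ by at least $3/2$.

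Suppose that $\ell>\Lambda$ somewhere on $(0,X]$. Let $x_0$ maximise $\ell$ among the powers of two in $[1,X]$. Then $\ell(x_0)\ge\Lambda/4$, and so $x_0F(x_0)\ge1/X$. Since $xF(x)\le\EE[D]$, there are at most $\log_{3/2}(X\,\EE[D])$ doublings. Hence $x\le X^3$. With $\theta=1$ we get $\Lambda/4\le N\le x\,\EE[D]\le X^4$. Moreover $\ell(s)\le4\ell(x)$ for all $s\le x$. This is case (A).

Suppose now that $\ell\le\Lambda$ on $(0,X]$. Put $T=\sqrt X$ and $W=V(T)$. By~\eqref{eq:Vq}, $W\le\log^2X$. By~\eqref{eq:lower} and Fubini's theorem,
\[
(\log T-C)\,W^{-K}\le\int_0^T\frac{q(s)}s\,ds=\int_0^T4t\,\ell(t)\int_t^Ts^{-3}\,ds\,dt\le W .
\]
So $W\ge(\log X)^c$, and in particular $\Lambda=o(W)$.

In the integral~\eqref{eq:Vq} for $q(T)\ge W^{-K}$, the range $s\le W^{-K}$ contributes at most $2\Lambda W^{-2K}=o(W^{-K})$. Hence $\ell\ge W^{-K}/3$ somewhere on $[TW^{-K},T]$. It follows that some power of two $x_0\in[TW^{-K}/2,T]$ has $\ell(x_0)\ge W^{-K}/12$. As $\ell\le\Lambda$, the doubling stops at some $x\le TW^{K+1}$.

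Let $\theta$ be the power of two in $(W^{k_0}/2,W^{k_0}]$. Then $W^{199(K+1)}\le N\le W^{k_0+1}$, which gives the required bounds on $N$. For $s\le x$ we have $\ell(s)\le\Lambda\le W^{K+1}\ell(x)\le N^{0.01}\ell(x)$. This is case (B).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $\rho\ge2x$ range over the powers of two. Among the powers of two $y\in[1,\rho/2]$, let $y(\rho)$ be the largest maximiser of $\EE[D^{125};y\le D<2y]$. Then $y(\rho)$ is non-decreasing. Define $n,\xi,\eta,f$ from $\rho$ and $y(\rho)$ as in the statement, and put
\begin{equation}\label{eq:g}
g(\rho)=n\,\EE[f(D/\rho);D<\rho]=\rho^{-244}\cdot\theta x^{101}\,y(\rho)^{20}\,\EE[D^{125};D<\rho].
\end{equation}
We will take the last $\rho$ with $g(\rho)\ge1$.

By~\eqref{eq:peak} for $s\le x$, and by the monotonicity of $F$ for $s\ge x$,
\begin{equation}\label{eq:tail}
nF(s)\le N^{1.01}\xi^{-2}(\rho/s)^2\qquad(0<s\le\rho).
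\end{equation}
Integrating, we obtain for $p\in\{4,125\}$ and $0<a\le1$ that
\begin{equation}\label{eq:trunc}
n\,\EE[(D/\rho)^p;D<a\rho]\le CN^{1.01}\xi^{-2}a^{p-2}.
\end{equation}
In particular $g(\rho)\le CN^{1.01}\xi^{99}$. So $g(\rho)\ge1$ implies $\xi\ge N^{-1/50}$.

By~\eqref{eq:peak} we also have $n\,\Pr(x\le D<2x)\ge N\xi^{-2}/4$. The block $[x,2x)$ therefore contributes at least $N\xi^{123}/4$ to $n\,\EE[(D/\rho)^{125}]$. By the choice of $y$, so does the block $[y,2y)$. Comparing with~\eqref{eq:trunc} for $a=2\eta$ gives
\begin{equation}\label{eq:eta}
\eta^{20}\ge\eta^{123}\ge cN^{-0.01}\xi^{125}.
\end{equation}
Thus $g(\rho)\ge cN^{0.99}\xi^{349}$, which exceeds $1$ whenever $\xi\ge N^{-1/400}$. So there is a largest $\rho$ with $g(\rho)\ge1$, and it satisfies $N^{-1/50}\le\xi\le2N^{-1/400}$. Fix this $\rho$.

By~\eqref{eq:eta} we have $\eta\ge N^{-0.03}$, so $\cX,\cY\subseteq\cH$. The binomial variable $|\cX|$ has mean at least $N\xi^{-2}/4$. By~\eqref{eq:tail}, $|\cH|$ has mean at most $N^{2.4}$. By~\eqref{eq:trunc}, $\sum_{v\notin\cH}a_v^4$ has mean $O(N^{1.05-4/3})=o(N^{-1/4})$. The inequalities of Chebyshev and Markov give~\eqref{eq:W1}.

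For $i\ge1$, formula~\eqref{eq:g}, the monotonicity of $y(\cdot)$ and the maximality of $\rho$ give
\[
n\,\EE[f(D/\rho);D<2^i\rho]\le2^{244i}g(2^i\rho)<2^{244i}.
\]
So the first sum in~\eqref{eq:W2} has bounded mean. By~\eqref{eq:trunc}, the values $D<\rho N^{-2/3}$ contribute $o(1)$ to $g(\rho)\ge1$. So the second sum has mean at least $1-o(1)$. The remaining values below $\rho$ lie in $O(\log N)$ dyadic blocks, and $[y,2y)$ makes the largest contribution. So the third sum has mean at least $c/\log N$. Each of the three is a sum of independent terms in $[0,\xi]$, and Chebyshev's inequality gives~\eqref{eq:W2}.
\end{proof}

\end{document}
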